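\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title{Closedness of sums under bounded imaginary powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider two resolvent commuting sectorial operators whose angles add up to more than $\pi$, one of which has bounded imaginary powers. In any Banach space, we prove that the sum is closed under a relative boundedness condition that follows from the hypotheses of the theorems of Roidos, Kalton--Weis and Dore--Venni. For power angle zero, the condition characterizes a uniform form of closedness. In $L^{1}$ and $C(K)$ spaces we prove that no further condition is needed, by showing that bounded imaginary powers imply a bounded $H^{\infty}$-calculus there. Among order continuous Banach lattices, the condition can be dropped precisely for $L^{1}$, $L^{2}$ and $c_{0}$ spaces. We apply the results to the abstract parabolic problem in $L^{1}$, and show that $R$-sectoriality does not give maximal regularity in that space.
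\end{abstract}

\maketitle

\section{Introduction}

Given closed linear operators $A$ and $B$ in a complex Banach space $E$, we look for the weakest assumptions under which $A+B$, defined on $\D(A)\cap\D(B)$, is again closed. The model case comes from the Cauchy problem
\begin{equation}\label{CP}
f'(t)+Af(t)=g(t),\quad t\in(0,\tau),\qquad f(0)=0,
\end{equation}
where $\tau$ is finite and $-A$ generates a bounded analytic semigroup. One says that $A$ has {\em $L^{p}$-maximal regularity} if the solution $f(t)=\int_{0}^{t}e^{(s-t)A}g(s)ds$ satisfies $Af\in L^{p}(0,\tau;E)$ whenever $g\in L^{p}(0,\tau;E)$. This property does not depend on $\tau$, and for $p<\infty$ it amounts to the closedness of $A+\partial_{t}$.

Let $A$ and $B$ be resolvent commuting and sectorial, with angles adding up to more than $\pi$. By \cite{PG} their sum is closable. Dore and Venni \cite{DV} proved closedness in UMD spaces when both operators have bounded imaginary powers of suitable growth, and in Hilbert spaces when just one of them has bounded imaginary powers. Kalton and Weis \cite{KW} proved it in any Banach space when one operator has a bounded $H^{\infty}$-calculus and the other is $R$-sectorial, or merely satisfies a $U$-bounded resolvent estimate. In Section 7 of \cite{KW} it is also shown that in $L^{1}$ and $C(K)$ spaces the $H^{\infty}$-calculus suffices by itself. Theorem 2.6 of Roidos \cite{Ro} combines the $H^{\infty}$-calculus with $T$-sectoriality, which is an estimate for trigonometric polynomials. More recent versions use Euclidean structures \cite{KLW} or Littlewood--Paley norms \cite{HK}.

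Here we weaken both hypotheses of Theorem 2.6 in \cite{Ro}. We ask only for bounded imaginary powers of $B$, and we test the $T$-sectoriality of $A$ only on the spectral pieces of a single vector with respect to $B$. The resulting Theorem \ref{t1} holds in every Banach space, contains the closedness theorems of \cite{Ro}, \cite{KW} and \cite{DV}, and has a converse for power angle zero. We then determine when the condition on $A$ can be removed altogether. Our main result, Theorem \ref{t3}, says that this is so in $L^{1}$ and $C(K)$ spaces, with no restriction on the power angle. In particular, the Dore--Venni theorem holds in $L^{p}$ for the whole range $1\leq p\leq\infty$, although the endpoint spaces are not UMD. The reason is that in these endpoint spaces bounded imaginary powers imply a bounded $H^{\infty}$-calculus (Theorem \ref{t2}), as they do in Hilbert spaces \cite{Mc}.

Theorem \ref{t3} is optimal in two respects. Bounded imaginary powers are necessary when $B$ has angle greater than $\frac{\pi}{2}$ (Proposition \ref{p2}), and the theorem fails in every order continuous Banach lattice that it does not cover (Theorem \ref{t5}). Our counterexample in $L^{p}$, $p\neq1,2,\infty$, also shows that the $H^{\infty}$-angle can exceed the spectral angle in $L^{p}$ itself, which answers the general case of Problem 1 in \cite{Fa}. Finally, we apply the results to \eqref{CP} and construct an $R$-sectorial operator in $\ell^{1}$ without maximal regularity. The existence of such an operator was left open in \cite{LNVW}.

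\section{The closedness of $A+B$}

We measure angles as in \cite{Ro}. The letter $C$ denotes constants that may change from line to line.

\begin{definition}
For $\theta\in(0,\pi)$ let $\Sigma_{\theta}=\{z\neq0\,|\,|\arg z|<\theta\}$ and let $\Lambda_{\theta}$ be its closure. A closed densely defined operator $A$ is {\em sectorial of angle $\theta$}, written $A\in\mathcal{P}(\theta)$, if $\Lambda_{\theta}\subset\rho(-A)$ and $(1+|z|)\|(A+z)^{-1}\|$ is bounded in $\Lambda_{\theta}$. Its {\em spectral angle} is $\omega(A)=\inf\{\pi-\theta\,|\,A\in\mathcal{P}(\theta)\}$. A pair $(A,B)$ is {\em admissible} if the resolvents commute and $A\in\mathcal{P}(\theta_{A})$, $B\in\mathcal{P}(\theta_{B})$ with $\theta_{A}+\theta_{B}>\pi$.
\end{definition}

A Neumann series shows that $B\in\mathcal{P}(\theta)$ implies $\omega(B)<\pi-\theta$. For $\omega(B)<\nu<\sigma<\pi$, let $\Gamma_{\nu}$ be the positively oriented boundary of $\Sigma_{\nu}\cap\{|\lambda|>\rho\}$, with $\rho>0$ small. If $f$ is holomorphic in $\Sigma_{\sigma}$ and decays like a power at infinity, then
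\[
f(B)=\frac{1}{2\pi i}\int_{\Gamma_{\nu}}f(\lambda)(\lambda-B)^{-1}d\lambda .
\]
We use the standard extension of this calculus to polynomially bounded functions, see \cite{H}. If $\|f(B)\|\leq C\sup_{\Sigma_{\sigma}}|f|$ for all decaying $f$, then $B$ has a {\em bounded $H^{\infty}(\Sigma_{\sigma})$-calculus}; the infimum of such $\sigma$ is the {\em $H^{\infty}$-angle}. The hypothesis in \cite{Ro} is the case $\sigma=\pi-\theta_{B}$. If every $B^{it}$, $t\in\R$, is bounded, then these operators form a strongly continuous group (Corollary 3.5.7 in \cite{H}), so that $\|B^{it}\|\leq Ce^{\beta|t|}$ for some $\beta$. We then say that $B$ has {\em bounded imaginary powers with power angle $\beta$}. A bounded $H^{\infty}(\Sigma_{\sigma})$-calculus gives this with $\beta=\sigma$.

For an admissible pair, $A+B$ is closable and its closure has the bounded inverse
\begin{equation}\label{K}
\K=\frac{1}{2\pi i}\int_{\Gamma_{\nu}}(A+\lambda)^{-1}(\lambda-B)^{-1}d\lambda,\qquad\omega(B)<\nu<\theta_{A}.
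\end{equation}
The sum is closed if and only if $\K$ maps into $\D(B)$; see \cite{PG} and the beginning of the proof of Theorem 2.6 in \cite{Ro}. Since $\K$ commutes with $B$, this is equivalent to $\|\K Bx\|\leq C\|x\|$ for $x\in\D(B)$. In particular, a closed sum is bijective.

We localize the spectrum of $B$ by Gaussians. For $s\in\mathbb{C}$ let
\[
G_{s}=g_{s}(B),\qquad g_{s}(\lambda)=e^{-(\log\lambda-s)^{2}} .
\]
The map $s\mapsto G_{s}$ is entire and bounded on horizontal strips. For real $s$ and $\sigma>\omega(B)$, the defining integral gives $\|f(B)G_{s}\|\leq C\sup_{\Sigma_{\sigma}}|f|$. Completing squares, we obtain
\begin{equation}\label{G1}
B^{w}G_{s}=e^{ws+w^{2}/4}G_{s+w/2},\qquad G_{s}G_{u}=e^{-(s-u)^{2}/2}G_{(s+u)/2}^{2}.
\end{equation}
Taking $w=\pm1$, we see that $\|G_{s}x\|\leq Ce^{-|\mathrm{Re}\,s|}\|Bx\|$ on horizontal strips for $x\in\D(B)$. For such $x$, and for $\xi\in\R$ and $m\geq1$, Fubini's theorem gives
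\begin{equation}\label{G2}
\int_{\R}e^{-i\xi s}G_{s}x\,ds=\sqrt{\pi}e^{-\xi^{2}/4}B^{-i\xi}x,\qquad\int_{\R}G_{s}^{m}x\,ds=\sqrt{\frac{\pi}{m}}\,x.
\end{equation}

\begin{lemma}\label{l1}
If $B$ is sectorial and has bounded imaginary powers, then there is a constant $K$ such that $\|\sum_{k=m}^{n}e^{ikt}G_{k+s}\|\leq K$ for all integers $m\leq n$ and all $s,t\in\R$.
\end{lemma}
\begin{proof}
Let $x\in\D(B)$. By \eqref{G2} and the Poisson summation formula,
\[
\sum_{k\in\Z}e^{i(k+s)t}G_{k+s}x=\sqrt{\pi}\sum_{j\in\Z}e^{2\pi ijs}e^{-(t-2\pi j)^{2}/4}B^{i(t-2\pi j)}x .
\]
Hence $y=\sum_{k\in\Z}e^{ikt}G_{k+s}x$ satisfies $\|y\|\leq C\|x\|$. The operators $Q_{u}=e^{u}(B+e^{u})^{-1}$, $u\in\R$, are uniformly bounded, and by \eqref{G1}
\begin{gather*}
\|Q_{u}G_{v}\|=e^{u}\|(I-Q_{u})B^{-1}G_{v}\|\leq Ce^{u-v},\\
\|(I-Q_{u})G_{v}\|=e^{-u}\|Q_{u}BG_{v}\|\leq Ce^{v-u}.
\end{gather*}
Therefore
\[
\sum_{k\leq n}e^{ikt}G_{k+s}x=Q_{n+s}y+\sum_{k\leq n}e^{ikt}(I-Q_{n+s})G_{k+s}x-\sum_{k>n}e^{ikt}Q_{n+s}G_{k+s}x
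\]
has norm at most $C\|x\|$. We subtract two such sums and use the density of $\D(B)$.
\end{proof}

For $A\in\mathcal{P}(\theta)$, the function $F(\zeta)=(I+e^{-\zeta}A)^{-1}$ is bounded and holomorphic for $|\mathrm{Im}\,\zeta|\leq\theta$. In this notation, $A$ is {\em $T$-sectorial of angle $\theta$} in the sense of \cite{Ro} if, for some $p\in(1,\infty)$ and each $\phi\in[-\theta,\theta]$, there is a constant $C$ with the following property. For any $a\in[0,1]$ and $x_{0},\dots,x_{n}\in E$ there are functions $a_{k}$ in the unit ball of $L^{\infty}(0,2\pi)$ such that
\begin{equation}\label{T}
\Big\|\sum_{k=0}^{n}e^{ikt}F(k+a+i\phi)x_{k}\Big\|_{L^{p}(0,2\pi;E)}\leq C\Big\|\sum_{k=0}^{n}a_{k}(t)x_{k}\Big\|_{L^{p}(0,2\pi;E)}.
\end{equation}
We keep only the vectors $x_{k}=G_{k+s}x$.

\begin{definition}
Let $(A,B)$ be admissible and $\theta\in(0,\theta_{A}]$. We call $A$ {\em $T$-sectorial of angle $\theta$ along $B$} if there is a constant $C$ such that, for all $a,s\in\R$ and $x\in\D(B)$,
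\begin{equation}\label{TB}
\Big\|\sum_{k\in\Z}e^{ikt}F(k+a\pm i\theta)G_{k+s}x\Big\|_{L^{1}(0,2\pi;E)}\leq C\|x\|.
\end{equation}
\end{definition}

Part (i) of the next theorem uses the device of \cite{Ro} of averaging against $B^{it}$, and the dyadic decomposition of \cite{KW}. Another sufficient condition involving both operators at once appears in Section 3 of \cite{HK}.

\begin{theorem}\label{t1}
Let $(A,B)$ be an admissible pair in a Banach space $E$, and let $B$ have bounded imaginary powers with power angle $\beta$.

{\rm (i)} If $A$ is $T$-sectorial along $B$ of some angle $\theta>\beta$, then $A+rB$ is closed and invertible for every $r>0$, and
\begin{equation}\label{U}
\|Ax\|+r\|Bx\|\leq C\|Ax+rBx\|,\qquad x\in\D(A)\cap\D(B),\quad r>0.
\end{equation}

{\rm (ii)} If $\beta>0$ can be taken arbitrarily small, then \eqref{U} holds if and only if $A$ is $T$-sectorial along $B$ of some positive angle.
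\end{theorem}
\begin{proof}
Fix $\nu\in(\omega(B),\theta_{A})$ and $x\in\D(B)$. For $|\mathrm{Im}\,\zeta|<\theta_{A}-\nu$ the pair $(A,e^{\zeta}B)$ is admissible. Let $\K_{\zeta}$ be the corresponding operator \eqref{K}. Then
\[
M(\zeta)x:=e^{\zeta}\K_{\zeta}Bx=\frac{1}{2\pi i}\int_{\Gamma_{\nu}}F(\zeta+\log\lambda)(\lambda-B)^{-1}Bx\frac{d\lambda}{\lambda}
\]
is bounded and holomorphic in this strip. For $|\mathrm{Im}\,\zeta|\leq\theta_{A}$ and $\xi\in\R$ put
\[
W_{\zeta}(\xi)x=\int_{\R}e^{-i\xi s}F(\zeta+s)G_{s}x\,ds .
\]
For $a\in\R$ and $|\phi|\leq\theta_{A}$ we claim that
\begin{gather}
B^{i\xi}W_{a}(\xi)x=\int_{\R}e^{-i\xi u-u^{2}}M(a+u)x\,du,\label{W1}\\
W_{a}(\xi)x=e^{\phi\xi+\phi^{2}}B^{2i\phi}W_{a+i\phi}(\xi+2\phi)x.\label{W2}
\end{gather}
To obtain \eqref{W1}, we insert
\[
B^{i\xi}G_{s}x=\frac{1}{2\pi i}\int_{\Gamma_{\nu}}\lambda^{i\xi}e^{-(s-\log\lambda)^{2}}(\lambda-B)^{-1}Bx\frac{d\lambda}{\lambda}
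\]
and apply Fubini's theorem. For fixed $\lambda$, we then move the line of integration to $s=u+\log\lambda$, $u\in\R$, which is allowed because $|\arg\lambda|\leq\nu<\theta_{A}$. To obtain \eqref{W2}, we move the line of integration in $W_{a}$ to $\R+i\phi$ and use that $G_{s+i\phi}=e^{\phi^{2}-2i\phi s}B^{2i\phi}G_{s}$ by \eqref{G1}.

(i) We have
\[
W_{a\pm i\theta}(\xi)x=\int_{0}^{1}e^{-i\xi s}\sum_{k\in\Z}e^{-ik\xi}F(k+s+a\pm i\theta)G_{k+s}x\,ds.
\]
By \eqref{TB}, the integral of $\|W_{a\pm i\theta}(\xi)x\|$ over any interval of length $2\pi$ is at most $C\|x\|$. Using \eqref{W2} with $\phi=-\theta$ for $\xi\geq0$ and $\phi=\theta$ for $\xi<0$, we get
\[
\int_{\R}\|B^{i\xi}W_{a}(\xi)x\|d\xi\leq C\sum_{j=0}^{\infty}e^{2\pi j(\beta-\theta)}\|x\|\leq C\|x\|.
\]
Fourier inversion in \eqref{W1} at $u=0$ now gives $\|M(a)x\|\leq C\|x\|$, with $C$ independent of $a$ and $x$. Thus $A+e^{a}B$ is closed and invertible, and $\|e^{a}B\K_{a}\|\leq C$. This is \eqref{U}.

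(ii) One direction is (i). Assume \eqref{U}. Then each $A+e^{a}B$ is closed and $\|e^{a}B\K_{a}\|\leq C$. The identity
\[
A+e^{a+i\phi}B=\big(I+(e^{i\phi}-1)e^{a}B\K_{a}\big)(A+e^{a}B)
\]
and a Neumann series give a number $\theta>0$, with $3\theta<\theta_{A}-\nu$, such that $\|M(\zeta)x\|\leq C\|x\|$ for $|\mathrm{Im}\,\zeta|\leq3\theta$. Moving the line of integration in \eqref{W1}, we find that $\|B^{i\xi}W_{a}(\xi)x\|\leq Ce^{-3\theta|\xi|}\|x\|$. We may take $\beta=\theta$, so $\|W_{a}(\xi)x\|\leq Ce^{-2\theta|\xi|}\|x\|$. By \eqref{W2}, $\|W_{\zeta}(\xi)x\|\leq Ce^{-\theta|\xi|}\|x\|$ whenever $\mathrm{Im}\,\zeta=\pm\theta$. For such $\zeta$ the Poisson summation formula yields
\[
\sum_{k\in\Z}e^{i(k+s)t}F(k+s+\zeta)G_{k+s}x=\sum_{j\in\Z}e^{2\pi ijs}W_{\zeta}(2\pi j-t)x .
\]
The right-hand side has norm at most $C\|x\|$, which proves \eqref{TB}.
\end{proof}

We now compare \eqref{TB} with the earlier hypotheses. Following \cite{KW}, a family of operators is {\em $U$-bounded} if its members $T_{k}$ satisfy
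\[
\sum_{k}|\langle T_{k}x_{k},x_{k}^{\ast}\rangle|\leq C\max_{\pm}\Big\|\sum_{k}\pm x_{k}\Big\|\max_{\pm}\Big\|\sum_{k}\pm x_{k}^{\ast}\Big\|
\]
for all finite sequences $x_{k}\in E$, $x_{k}^{\ast}\in E^{\ast}$. Every $R$-bounded family is $U$-bounded.

\begin{proposition}\label{p1}
Let $(A,B)$ be admissible, $\theta\in(0,\theta_{A}]$, and let $B$ have a bounded $H^{\infty}(\Sigma_{\sigma})$-calculus for some $\sigma$. If $A$ is $T$-sectorial of angle $\theta$, or if the family $\{F(a\pm i\theta)\,|\,a\in\R\}$ is $U$-bounded, then $A$ is $T$-sectorial of angle $\theta$ along $B$.
\end{proposition}
\begin{proof}
Let $H_{s}=h_{s}(B)$ with $h_{s}(\lambda)=e^{-(\log\lambda-s)^{2}/2}$. The functions $\sum_{k}|g_{k+s}|$ and $\sum_{k}|h_{k+s}|$ are bounded in $\Sigma_{\sigma}$, uniformly in $s\in\R$. Hence all finite sums $\sum c_{k}G_{k+s}$ and $\sum c_{k}H_{k+s}$ with $|c_{k}|\leq1$ are uniformly bounded.

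In the first case we may shift $k$ so that $a\in[0,1]$. The terms of \eqref{TB} with $k<0$ have norm at most $Ce^{k}\|x\|$. The sum of the other terms is estimated by \eqref{T} with $x_{k}=G_{k+s}x$. In the second case we use
\[
\langle F(\zeta)G_{k+s}x,x^{\ast}\rangle=\langle F(\zeta)H_{k+s}x,H_{k+s}^{\ast}x^{\ast}\rangle,
\]
which bounds the series in \eqref{TB} by $C\|x\|$ for every $t$.
\end{proof}

\begin{remark}
Taking $\beta=\sigma=\pi-\theta_{B}$ and $\theta=\theta_{A}$, we recover Theorem 2.6 in \cite{Ro}. In the same way we recover the closedness assertion of Theorem 6.3 in \cite{KW}, where invertibility is achieved by a shift. If $E$ is UMD and $A$ has bounded imaginary powers with power angle less than $\pi-\theta$, the estimates in the proof of Theorem 2.8 in \cite{Ro} give \eqref{T} with $a_{k}(t)=e^{ikt}$. Lemma \ref{l1} then replaces the $H^{\infty}$-calculus in the proof above, and we recover the theorem of \cite{DV}.
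\end{remark}

We turn to spaces in which \eqref{TB} is automatic. A Banach space is an {\em $\mathcal{L}_{p}$-space} with constant $\kappa$ if each finite dimensional subspace lies in a subspace that is $\kappa$-isomorphic to some $\ell^{p}_{d}$, see \cite{LP}. Every $L^{p}(\mu)$ is an $\mathcal{L}_{p}$-space, and $C(K)$ and $c_{0}$ are $\mathcal{L}_{\infty}$-spaces. The $\mathcal{L}_{2}$-spaces are those isomorphic to Hilbert spaces, and the dual of an $\mathcal{L}_{\infty}$-space is an $\mathcal{L}_{1}$-space \cite{LR}. Given finitely many vectors in an $\mathcal{L}_{1}$-space, we can therefore find vectors $e_{1},\dots,e_{d}$ such that each $v$ in their span satisfies
\begin{equation}\label{L1}
v=\sum_{j}v(j)e_{j},\qquad\|e_{j}\|\leq1,\qquad\sum_{j}|v(j)|\leq\kappa\|v\|,
\end{equation}
with coordinates $v(j)$ depending linearly on $v$.

We also need Paley's inequality \cite{Pa}. There is an absolute constant $C_{P}$ such that, if $n_{1}\geq1$ and $n_{l+1}\geq2n_{l}$, then every polynomial satisfies
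\[
\Big(\sum_{l}|c_{n_{l}}|^{2}\Big)^{1/2}\leq\frac{C_{P}}{2\pi}\int_{0}^{2\pi}\Big|\sum_{k\geq0}c_{k}e^{ikt}\Big|dt .
\]
The following lemma is the key step. The first half of its proof is a quantitative relative of Helson's theorem \cite{He} on trigonometric series whose partial sums are bounded in $L^{1}$.

\begin{lemma}\label{l2}
Let $X$ be an $\mathcal{L}_{1}$-space with constant $\kappa$, and let $T_{k}\in\mathcal{L}(X)$, $k\in\Z$, satisfy $\|\sum_{k=m}^{n}e^{ikt}T_{k}\|\leq K$ for all $m\leq n$ and $t\in\R$. For each $\varepsilon>0$ there is a constant $C$, depending only on $\kappa$, $K$ and $\varepsilon$, such that
\[
\sum_{k}\|T_{k}^{2}x\|\leq\varepsilon\sum_{k}\|T_{k}x\|+C\|x\|,\qquad x\in X.
\]
\end{lemma}
\begin{proof}
It is enough to let $k$ range over a finite interval. Put $\delta=\varepsilon/\kappa$. We first show that there is a number $N_{0}=N_{0}(\kappa,K,\delta)$ such that
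\begin{equation}\label{count}
\#\{k\,|\,\|T_{k}y\|>\delta\}\leq N_{0}\qquad\text{whenever }\|y\|\leq1 .
\end{equation}
Fix an integer $L\geq2$ with $L>(C_{P}\kappa K/\delta)^{2}$. Colour a triple of integers $a<b<c$ red if $c-b\geq b-a$, and blue otherwise. By Ramsey's theorem there is $N_{0}$ such that any set of more than $N_{0}$ integers contains $L+1$ elements whose triples all have the same colour. List these elements as $k_{0},\dots,k_{L}$, increasingly if the colour is red and decreasingly if it is blue. In both cases $|k_{l+1}-k_{0}|\geq2|k_{l}-k_{0}|$.

Suppose that $\|T_{k_{l}}y\|>\delta$ for all $l$. Let $J$ be the interval of indices $k\geq k_{0}$ in the red case and $k\leq k_{0}$ in the blue case. Choose coordinates \eqref{L1} for the vectors $T_{k}y$. The Cauchy--Schwarz and Paley inequalities, applied in each coordinate, give
\[
L\delta\leq\sum_{j}\sum_{l=1}^{L}|(T_{k_{l}}y)(j)|\leq\frac{C_{P}\sqrt{L}}{2\pi}\int_{0}^{2\pi}\sum_{j}\Big|\sum_{k\in J}e^{ikt}(T_{k}y)(j)\Big|dt\leq C_{P}\sqrt{L}\,\kappa K.
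\]
This contradicts the choice of $L$ and proves \eqref{count}.

Now let $y_{k}=T_{k}x$ and choose coordinates \eqref{L1} for these vectors. A Fourier coefficient is bounded by the mean of the modulus of the function, so
\[
\sum_{j}\max_{k}|y_{k}(j)|\leq\frac{1}{2\pi}\int_{0}^{2\pi}\sum_{j}\Big|\sum_{k}e^{ikt}y_{k}(j)\Big|dt\leq\kappa K\|x\|.
\]
We apply \eqref{count} to each $e_{j}$ and use $\|T_{k}\|\leq K$ for the exceptional indices. This gives
\begin{align*}
\sum_{k}\|T_{k}y_{k}\|&\leq\sum_{j}\sum_{k}|y_{k}(j)|\,\|T_{k}e_{j}\|\\
&\leq\delta\sum_{j}\sum_{k}|y_{k}(j)|+N_{0}K\sum_{j}\max_{k}|y_{k}(j)|\\
&\leq\varepsilon\sum_{k}\|y_{k}\|+N_{0}\kappa K^{2}\|x\|.\qedhere
\end{align*}
\end{proof}

For operators that are already known to have a bounded $H^{\infty}$-calculus, an estimate of the type \eqref{abs} below is Proposition 7.1 in \cite{KW}, where it is derived from Grothendieck's theorem.

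\begin{theorem}\label{t2}
Let $B$ be a sectorial operator with bounded imaginary powers in a Banach space $E$. If $E$ is an $\mathcal{L}_{1}$-space, respectively an $\mathcal{L}_{\infty}$-space, then
\begin{equation}\label{abs}
\sup_{s\in\R}\sum_{k\in\Z}\|G_{k+s}x\|\leq C\|x\|,\quad\text{respectively}\quad\sup_{s\in\R}\sum_{k\in\Z}\|G_{k+s}^{\ast}x^{\ast}\|\leq C\|x^{\ast}\|,
\end{equation}
for all $x\in E$, respectively $x^{\ast}\in E^{\ast}$. In both cases $B$ has a bounded $H^{\infty}(\Sigma_{\sigma})$-calculus for every $\sigma>\omega(B)$.
\end{theorem}
\begin{proof}
In the first case let $X=E$, $T_{s}=G_{s}$ and $V_{n}=n(B+n)^{-1}$. In the second case let $X=E^{\ast}$, and let $T_{s}$ and $V_{n}$ be the adjoints of these operators. Thus $X$ is an $\mathcal{L}_{1}$-space. Put $\Phi(x)=\sup_{s\in\R}\sum_{k}\|T_{k+s}x\|$.

Let $x$ be in the range of some $V_{n}$. Then $\Phi(x)<\infty$, since $\|T_{s}V_{n}\|\leq C_{n}e^{-|s|}$. By \eqref{G2} with $m=3$ and by \eqref{G1},
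\[
\|T_{s}x\|\leq C\int_{\R}\|T_{s}T_{u}\|\,\|T_{u}^{2}x\|du\leq C\int_{\R}e^{-(s-u)^{2}/2}\|T_{u}^{2}x\|du .
\]
Hence there is a constant $C_{0}$, independent of $x$ and $n$, such that
\[
\Phi(x)\leq C_{0}\int_{\R}\|T_{u}^{2}x\|du=C_{0}\int_{0}^{1}\sum_{k}\|T_{k+s}^{2}x\|ds.
\]
By Lemma \ref{l1}, we may apply Lemma \ref{l2} to $(T_{k+s})_{k\in\Z}$, uniformly in $s$. With $\varepsilon=1/(2C_{0})$ we obtain $\Phi(x)\leq\frac{1}{2}\Phi(x)+C\|x\|$, and so $\Phi(x)\leq2C\|x\|$.

For arbitrary $x\in X$, the vectors $V_{n}x$ have norm at most $C\|x\|$. They converge to $x$, in norm in the first case and in the weak$^{\ast}$ topology in the second. Since $\Phi$ is lower semicontinuous for the respective topology, \eqref{abs} follows.

Finally, for $x\in\D(B)$ and decaying $f$, \eqref{G2} gives
\[
\langle f(B)x,x^{\ast}\rangle=\sqrt{2/\pi}\int_{\R}\langle f(B)G_{s}^{2}x,x^{\ast}\rangle ds.
\]
We estimate $f(B)G_{s}$ by $C\sup_{\Sigma_{\sigma}}|f|$. The remaining factor $G_{s}$ is integrated by \eqref{abs}, acting on $x$ in the first case and, through its adjoint, on $x^{\ast}$ in the second.
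\end{proof}

We can now remove the $T$-sectoriality. The Hilbert space case of the next theorem is known from \cite{DV} and \cite{Mc}.

\begin{theorem}\label{t3}
Let $(A,B)$ be an admissible pair in an $\mathcal{L}_{p}$-space $E$ with $p\in\{1,2,\infty\}$. If one of the operators has bounded imaginary powers, with any power angle, then $A+B$ with domain $\D(A)\cap\D(B)$ is closed, $0\in\rho(A+B)$, and \eqref{U} holds.
\end{theorem}
\begin{proof}
The statement is symmetric, so let $B$ have bounded imaginary powers. Then $B$ has a bounded $H^{\infty}(\Sigma_{\pi-\theta_{B}})$-calculus, by Theorem \ref{t2} if $p\in\{1,\infty\}$ and by McIntosh's theorem \cite{Mc} if $p=2$. We may thus take $\beta=\pi-\theta_{B}<\theta_{A}$. By Theorem \ref{t1} it remains to check \eqref{TB} with $\theta=\theta_{A}$.

For $p=1$ this follows from \eqref{abs} and the boundedness of $F$. For $p=\infty$ it follows from \eqref{abs} and
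\[
|\langle F(\zeta)G_{k+s}x,x^{\ast}\rangle|=|\langle F(\zeta)x,G_{k+s}^{\ast}x^{\ast}\rangle|\leq C\|x\|\,\|G_{k+s}^{\ast}x^{\ast}\|.
\]
For $p=2$ it follows from Parseval's identity and Lemma \ref{l1}.
\end{proof}

The hypothesis that remains cannot be weakened.

\begin{proposition}\label{p2}
Let $E$ be any Banach space and $B\in\mathcal{P}(\theta_{B})$ with $\theta_{B}>\frac{\pi}{2}$. If $A+B$ is closed for every $A\in\mathcal{P}(\frac{\pi}{2})$ that is resolvent commuting with $B$, then $B$ has bounded imaginary powers.
\end{proposition}
\begin{proof}
Fix $t\in\R$, let $\sigma=\pi-\theta_{B}$, and put
\[
h(\lambda)=\lambda\frac{1+\varepsilon\lambda^{it}}{1-\varepsilon\lambda^{it}},\qquad\lambda\in\Sigma_{\sigma}.
\]
For small $\varepsilon>0$ we have $\frac{1}{2}|\lambda|\leq|h(\lambda)|\leq2|\lambda|$, and $h$ takes values in $\Sigma_{\sigma'}$ for some $\sigma'<\frac{\pi}{2}$. The operator $A=h(B)$ is closed and its domain contains $\D(B^{2})$. For $z\in\Lambda_{\pi/2}$,
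\[
\Big|\frac{1}{h(\lambda)+z}-\frac{1}{\lambda+z}\Big|\leq\frac{C|\lambda|}{(|z|+|\lambda|)^{2}} .
\]
Integration over $\Gamma_{\nu}$ shows that $z\in\rho(-A)$ and $\|(A+z)^{-1}-(B+z)^{-1}\|\leq C/(1+|z|)$. So $A\in\mathcal{P}(\frac{\pi}{2})$, and $A+B$ is closed and bijective. It is a restriction of the injective operator $(h+\lambda)(B)$, hence equal to it. Since $\lambda/(h(\lambda)+\lambda)=\frac{1}{2}(1-\varepsilon\lambda^{it})$, the bounded operator $B(A+B)^{-1}$ equals $\frac{1}{2}(I-\varepsilon B^{it})$. Thus $B^{it}$ is bounded.
\end{proof}

\section{The non-closedness of $A+B$}

For the other values of $p$, Theorem \ref{t3} fails even if both operators have a bounded $H^{\infty}$-calculus and spectral angle zero. We use the spaces of Rosenthal \cite{Ros}. For $p\in(2,\infty)$ and $w\in(0,1]$, let $X_{n,w}$ be $\mathbb{C}^{n}$ with the norm $\max\{\|a\|_{p},w\|a\|_{2}\}$. By \cite{Ros} there is a constant $K_{p}$ such that every $X_{n,w}$ is $K_{p}$-isomorphic to a $K_{p}$-complemented subspace of some $\ell^{p}_{d}$, namely to the span of $n$ independent symmetric three-valued random variables.

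\begin{theorem}\label{t4}
Let $E$ be an infinite dimensional $\mathcal{L}_{p}$-space with $p\in(1,\infty)$, $p\neq2$, and let $\alpha\in(0,\pi)$. There are resolvent commuting operators $A$, $B$ in $E$ with $\omega(A)=\omega(B)=0$ and with $H^{\infty}$-angles $\alpha$ and $\pi-\alpha$ respectively, such that $A+B$ is not closed.
\end{theorem}
\begin{proof}
The space $E$ contains a complemented copy of $\ell^{p}$ by \cite{LP}, and both operators can be taken to be the identity on the complement. So it suffices to work in a space isomorphic to $\ell^{p}$.

Let first $p>2$. Choose integers $n_{m}$ with $n_{m}^{1/2-1/p}\geq m^{m}$, and let $E$ be the $\ell^{p}$-sum of the spaces
\[
E_{m,j}=X_{n_{m},\,m^{j-m}},\qquad m\geq1,\quad0\leq j\leq m.
\]
This space embeds complementably in $\ell^{p}$, so it is isomorphic to $\ell^{p}$ by Pe{\l}czy\'nski's theorem (Theorem 2.a.3 in \cite{LT1}). Let $P_{k}$, $k\geq1$, keep the $k$-th coordinate in every summand that has one, and annihilate the other coordinates. Let $N$ map $a\in E_{m,j}$ to $a/m\in E_{m,j+1}$ if $j<m$, and let $N$ vanish on $E_{m,m}$. Then $(P_{k})$ is an unconditional Schauder decomposition with $\|\sum c_{k}P_{k}\|\leq\sup|c_{k}|$, it commutes with $N$, and
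\begin{equation}\label{N}
\|N\|\leq1,\qquad1\in\sigma(N),\qquad\|N^{j}P_{k}\|\leq j^{-j}\quad(j,k\geq1).
\end{equation}
The first relation holds because the weight is multiplied by $m$ from $E_{m,j}$ to $E_{m,j+1}$. The third holds because $P_{k}E$ carries the $\ell^{p}$-norm and $N^{j}$ vanishes on the summands with $m<j$. For the second, note that $(1,\dots,1)$ has norm $m^{j-m}\sqrt{n_{m}}$ in $E_{m,j}$. Its normalizations $u_{m,j}$ therefore satisfy $Nu_{m,j}=u_{m,j+1}$ for $j<m$. So $v_{m}=\sum_{j}u_{m,j}$ has norm $(m+1)^{1/p}$, while $\|Nv_{m}-v_{m}\|=1$. For $p<2$ we pass to the dual space and to the adjoints, which have the same properties.

Let $S=\sum2^{k}P_{k}$ with its maximal domain. For $0<|\gamma|<\pi$ let $A_{\gamma}=e^{i\gamma N}S$, with domain $\D(S)$. This operator is closed and invertible. By \eqref{N}, the restriction of $N$ to $P_{k}E$ is quasinilpotent. Hence, for $f$ holomorphic near $2^{k}$ and $f_{j}=(\lambda\partial_{\lambda})^{j}f$, we have
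\begin{equation}\label{Tay}
f(2^{k}e^{i\gamma N})=\sum_{j=0}^{\infty}\frac{(i\gamma)^{j}}{j!}f_{j}(2^{k})N^{j}\qquad\text{on }P_{k}E.
\end{equation}

Fix $\theta<\pi$ and take $f(\lambda)=z/(z+\lambda)$ with $0\neq z\in\Lambda_{\theta}$. Then $f_{1}(\lambda)=-z\lambda/(z+\lambda)^{2}$. Cauchy's estimates for $w\mapsto f_{1}(2^{k}e^{w})$ give some $\delta=\delta(\theta)>0$ such that
\[
|f_{j}(2^{k})|\leq Cj!\,\delta^{-j}\min\{2^{k}/|z|,|z|/2^{k}\},\qquad j\geq1.
\]
Therefore the operator
\[
f(S)+\sum_{j\geq1}\sum_{k\geq1}\frac{(i\gamma)^{j}}{j!}f_{j}(2^{k})N^{j}P_{k}
\]
has norm at most $C+C\sum_{j\geq1}(|\gamma|/(\delta j))^{j}$, which is finite and independent of $z$. By \eqref{Tay} it inverts $(A_{\gamma}+z)/z$ on each $P_{k}E$. The span of these subspaces is a core for $A_{\gamma}$, so the operator equals $z(A_{\gamma}+z)^{-1}$. Thus $\omega(A_{\gamma})=0$.

If $f$ is bounded and decaying in $\Sigma_{\sigma}$ with $\sigma>|\gamma|$, then $|f_{j}(2^{k})|\leq j!\,\sigma^{-j}\sup|f|$. By \eqref{Tay},
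\[
\|f(A_{\gamma})\|\leq\sum_{j\geq0}\frac{|\gamma|^{j}}{j!}\|f_{j}(S)\|\,\|N\|^{j}\leq\frac{\sup|f|}{1-|\gamma|/\sigma}.
\]
On the other hand $A_{\gamma}^{it}=S^{it}e^{-\gamma tN}$, where $S^{it}$ is an isometry, and so $\|A_{\gamma}^{it}\|\geq e^{-\gamma t}$ for all $t\in\R$ by \eqref{N}. Hence the $H^{\infty}$-angle of $A_{\gamma}$ is $|\gamma|$.

The pair $A=A_{\alpha}$, $B=A_{\alpha-\pi}$ is admissible, and $A+B=(e^{i\pi N}+I)B$. Since $1\in\sigma(N)$, the first factor is not invertible. So $A+B$ is not bijective, and therefore not closed.
\end{proof}

\begin{remark}
In $L^{p}$, $1<p<\infty$, an operator with a bounded $H^{\infty}$-calculus is $R$-sectorial, and its $R$-sectorial spectral angle $\omega_{R}$ equals its $H^{\infty}$-angle (Theorem 5.3 in \cite{KW}). So $\omega(A)=0<\omega_{R}(A)=\alpha$ above, which answers the question in Problem 1 of \cite{Fa} negatively. Our example does not address the variants of that problem for positive or contractive semigroups. Such a gap was previously known in a uniformly convex space \cite{Ka} and in closed subspaces of $L^{p}$ \cite{KLW}. Together with Proposition \ref{p1}, the example also shows that the condition $\theta>\beta$ in Theorem \ref{t1} cannot be relaxed to $\theta>\beta-\varepsilon$.
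\end{remark}

We can now decide in which lattices the $T$-sectoriality is superfluous. The result covers, in particular, all spaces with an unconditional basis. The proof follows the pattern used in \cite{KL} for maximal regularity, and it relies on Schauder multipliers as in \cite{BC}.

\begin{theorem}\label{t5}
For an infinite dimensional order continuous complex Banach lattice $E$, the following are equivalent.

{\rm (a)} $A+B$ is closed for every admissible pair such that $B$ has bounded imaginary powers.

{\rm (b)} $A+B$ is closed for every admissible pair such that $B$ has a bounded $H^{\infty}(\Sigma_{\pi-\theta_{B}})$-calculus.

{\rm (c)} $E$ is isomorphic to a space $L^{1}(\mu)$, $L^{2}(\mu)$ or $c_{0}(\Gamma)$.
\end{theorem}
\begin{proof}
Theorem \ref{t3} shows that (c) implies (a), and (a) clearly implies (b). Assume (b). Write $E=E'\oplus E''$ with infinite dimensional bands $E'$ and $E''$. Let $(x_{k})_{k\geq1}\subset E'$ and $(y_{k})_{k\geq1}\subset E''$ be normalized disjoint sequences. We claim that they are equivalent.

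Let $P_{k}$ be the projection onto the band generated by $x_{k}$ and $y_{k}$, and let $P_{0}$ be the projection onto the band disjoint from all these vectors. By order continuity, $(P_{k})_{k\geq0}$ is an unconditional Schauder decomposition. Take norming functionals $x_{k}^{\ast}$ for $x_{k}$ that vanish on the band disjoint from $x_{k}$. Put $T_{k}=\langle\cdot,x_{k}^{\ast}\rangle y_{k}$ and $T_{0}=0$, so that $T_{k}=P_{k}T_{k}P_{k}$ and $T_{k}^{2}=0$. Define
\[
B=\sum_{k}2^{k}P_{k},\qquad A=\sum_{k}2^{k}(P_{k}+T_{k})
\]
on the vectors for which the respective series converge. Then $B$ has spectral angle and $H^{\infty}$-angle zero. Computing on each $P_{k}E$, we find that
\[
(A+z)^{-1}=(B+z)^{-1}-\sum_{k}\frac{2^{k}}{(2^{k}+z)^{2}}T_{k},\qquad z\in\Lambda_{\theta},\quad\theta<\pi.
\]
The series has norm at most $C/(1+|z|)$, so $\omega(A)=0$. By (b), the operator $B(A+B)^{-1}$ is bounded. On $P_{k}E$ it equals $(2+T_{k})^{-1}=\frac{1}{2}-\frac{1}{4}T_{k}$. Hence $x_{k}\mapsto y_{k}$ extends to a bounded operator, and the claim follows by symmetry.

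Consequently all normalized disjoint sequences in $E'$ or in $E''$ are equivalent to each other, and in particular to their own normalized block sequences. By Zippin's theorem (Theorem 2.a.9 in \cite{LT1}), they are equivalent to the unit vector basis of $c_{0}$ or of a fixed $\ell^{p}$. Splitting vectors into their components in $E'$ and $E''$, we see that the same holds for every normalized disjoint sequence in $E$. An order continuous lattice with this property is isomorphic to $c_{0}(\Gamma)$ or to $L^{p}(\mu)$, by Theorem 1.b.12 and Lemma 1.b.13 in \cite{LT2}. Finally, Theorem \ref{t4}, with $\theta_{B}<\alpha$ and $\theta_{A}>\pi-\theta_{B}$, excludes $p\notin\{1,2\}$.
\end{proof}

\section{$L^{p}$-maximal regularity}

In $L^{1}(0,\tau;E)$ consider $\partial_{t}$ with domain $\{f\in W^{1,1}(0,\tau;E)\,|\,f(0)=0\}$. It belongs to $\mathcal{P}(\phi)$ for every $\phi<\frac{\pi}{2}$. If $E=L^{1}(\mu)$, then $L^{1}(0,\tau;E)$ is again an $L^{1}$-space, and the pointwise extension of an operator $A$ in $E$ inherits sectoriality and bounded imaginary powers. So Theorem \ref{t3} gives $L^{1}$-maximal regularity, which extrapolates to all finite $p$ by Theorem 17.2.31 in \cite{HNVW}. This proves the following result, which was known under the assumption of a bounded $H^{\infty}$-calculus (Theorem 7.5 in \cite{KW}; see \cite{LNVW} for $p=1$).

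\begin{theorem}\label{t6}
In $L^{1}(\mu)$, every sectorial operator of angle greater than $\frac{\pi}{2}$ with bounded imaginary powers has $L^{p}$-maximal regularity for all $p\in[1,\infty)$.
\end{theorem}

Bounded imaginary powers cannot be replaced here by $R$-sectoriality. To show this we use the tree form of a basis of Lindenstrauss \cite{Li}, ordered from left to right, and test functions like those used in \cite{LNVW} for $\ell^{1}(\ell^{r})$.

\begin{theorem}\label{t7}
In $\ell^{1}$ and in $L^{1}(0,1)$ there is an operator $A$ with $\omega(A)=0$ such that $\{z(A+z)^{-1}\,|\,z\in\Lambda_{\theta}\}$ is $R$-bounded for every $\theta<\pi$, but $A$ does not have $L^{p}$-maximal regularity for any $p\in[1,\infty]$.
\end{theorem}
\begin{proof}
Since $\ell^{1}$ is complemented in $L^{1}(0,1)$, it suffices to treat $\ell^{1}$. There, by Khintchine's inequality, a family of operators is $R$-bounded if and only if its members satisfy
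\begin{equation}\label{sq}
\Big\|\Big(\sum_{i}|T_{i}y_{i}|^{2}\Big)^{1/2}\Big\|_{1}\leq c\,\Big\|\Big(\sum_{i}|y_{i}|^{2}\Big)^{1/2}\Big\|_{1}
\end{equation}
for some constant $c$. This constant does not increase when we pass to absolutely convex hulls or to $\ell^{1}$-sums.

Fix $n$. Let $Y_{n}$ be the $\ell^{1}$-space with unit vectors $e_{I}$ indexed by the dyadic intervals $I\subset[0,1)$ of length at least $2^{-n}$. If $|I|=2^{-n}$, put $b_{I}=e_{I}$. Otherwise put $b_{I}=e_{I}-\frac{1}{2}(e_{I'}+e_{I''})$, where $I'$ and $I''$ are the halves of $I$. By induction,
\begin{equation}\label{tree}
e_{J}=\sum_{I\subset J}\frac{|I|}{|J|}b_{I},
\end{equation}
so $(b_{I})$ is a basis. List the intervals as $I_{1},\dots,I_{d}$ in increasing order of their midpoints. Let $P_{k}$ be the basis projection onto $b_{I_{k}}$ and let $S_{k}=P_{1}+\dots+P_{k}$.

For fixed $k$, let $\chi_{I}=1$ if $I\in\{I_{1},\dots,I_{k}\}$ and $\chi_{I}=0$ otherwise. Writing $\hat{I}$ for the parent of $I$, we get from \eqref{tree}
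\[
S_{k}e_{J}=\chi_{J}e_{J}+\sum_{I\subsetneq J}\frac{|I|}{|J|}(\chi_{I}-\chi_{\hat{I}})e_{I}.
\]
If $\chi_{I}\neq\chi_{\hat{I}}$, then $I$ contains the midpoint of $I_{k}$. This happens for at most one interval of each length. Hence $S_{k}=\sum_{l\geq0}2^{-l}S_{k,l}$, where $S_{k,l}e_{J}$ is either $0$ or $\pm e_{I}$ for one of the $2^{l}$ intervals $I\subset J$ with $|I|=2^{-l}|J|$. For any indices $k_{i}$, the Cauchy--Schwarz inequality over these $2^{l}$ intervals gives
\begin{align*}
\Big\|\Big(\sum_{i}|S_{k_{i},l}y_{i}|^{2}\Big)^{1/2}\Big\|_{1}&=\sum_{J}\sum_{I}\Big(\sum_{i:\,S_{k_{i},l}e_{J}=\pm e_{I}}|y_{i}(J)|^{2}\Big)^{1/2}\\
&\leq2^{l/2}\sum_{J}\Big(\sum_{i}|y_{i}(J)|^{2}\Big)^{1/2}.
\end{align*}
So the family $\{S_{k}\}$ satisfies \eqref{sq} with $c=\sum_{l}2^{-l/2}<4$. In particular $\|P_{k}\|\leq8$.

Let $A_{n}=\sum_{k}2^{k}P_{k}$, so that $\|A_{n}^{-1}\|\leq8$. The sequences $(z/(z+2^{k}))_{k}$, $z\in\Lambda_{\theta}$, are uniformly bounded and have uniformly bounded variation. Summing by parts, we see that the operators $z(A_{n}+z)^{-1}$ satisfy \eqref{sq} with a constant depending only on $\theta$. Let $E$ be the $\ell^{1}$-sum of countably many copies of each $Y_{n}$, so that $E$ is isometric to $\ell^{1}$. Let $A$ act as $A_{n}$ on each copy of $Y_{n}$, with maximal domain. Then $A$ has the required resolvent bounds.

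For $y=e_{[0,1)}\in Y_{n}$, \eqref{tree} gives $\sum_{k}\|P_{k}y\|\geq n+1$. If $2^{-k}\leq s\leq2^{1-k}$, then
\[
8\|A_{n}e^{-sA_{n}}y\|\geq\|P_{k}A_{n}e^{-sA_{n}}y\|\geq2^{k}e^{-2}\|P_{k}y\|.
\]
Therefore
\begin{equation}\label{low}
\int_{0}^{1}\|A_{n}e^{-sA_{n}}y\|ds\geq\frac{n+1}{8e^{2}}.
\end{equation}
Take $\tau=2$ and $m\geq1$. For $s\in\Delta_{j}=[\frac{j}{m},\frac{j+1}{m})$, let $g_{m}(s)$ be the vector $y$ placed in the $j$-th copy of $Y_{n}$. Then $\|g_{m}(s)\|=1$. As $m\to\infty$, the solution $f_{m}$ of \eqref{CP} satisfies
\[
\|Af_{m}(t)\|=\sum_{j}\Big\|\int_{\Delta_{j}\cap(0,t)}A_{n}e^{(s-t)A_{n}}y\,ds\Big\|\longrightarrow\int_{0}^{t}\|A_{n}e^{-sA_{n}}y\|ds,
\]
because the integrand is continuous. By \eqref{low} and Fatou's lemma,
\[
\liminf_{m\to\infty}\|Af_{m}\|_{L^{p}(0,2;E)}\geq\frac{n+1}{8e^{2}}.
\]
Since $n$ is arbitrary, the map $g\mapsto Af$ is unbounded. By the closed graph theorem, $A$ does not have $L^{p}$-maximal regularity.
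\end{proof}

\begin{remark}
By \eqref{sq} and the inequalities of Minkowski and Khintchine, the operator of Theorem \ref{t7} satisfies \eqref{T} with $p=2$ and with Rademacher functions $a_{k}$. It is thus $T^{\ast}$-sectorial in the sense of \cite{Ro}. So, when the UMD space is replaced by $L^{1}$, the maximal regularity assertion of Corollary 3.3 in \cite{Ro} remains true, while Corollary 3.2 there becomes false.
\end{remark}

\end{document}
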